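\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\del}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rk}}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[equation]{}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[The theorem of Jahnke and Radloff]{Harmonic forms and \\ the theorem of Jahnke and Radloff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $T_X$ be the holomorphic tangent bundle of a connected projective manifold $X$ over $\C$. If $X$ has a finite \'etale cover by an abelian variety, then $T_X$ is semistable on every curve. Biswas \cite{Bi} conjectured that there are no other examples of dimension at least two. He confirmed this in several cases, among them surfaces and K\"ahler--Einstein manifolds. Jahnke and Radloff \cite{JR} proved the conjecture in general, and the purpose of this note is a simpler proof of their result:

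\begin{theorem}\label{Main}
For a projective manifold $X$ with $n=\dim X\ge 2$, the following are equivalent.
\begin{enumerate}
\item For each compact Riemann surface $C$ and each holomorphic map $\nu\colon C\to X$, the bundle $\nu^*T_X$ is semistable.
\item There is a finite \'etale Galois cover $A\to X$ with $A$ an abelian variety.
\end{enumerate}
\end{theorem}

The proof in \cite{JR} goes through Shafarevich maps, cases of the Iitaka and abundance conjectures, and Arakelov inequalities. Greb, Kebekus and Peternell \cite{GKP} streamlined it and extended it to klt varieties. The simplest earlier proof known to us comes from recent work of Druel (\cite{Dr}, Theorem~1.4 and Remark~1.5). It has three steps. Simpson's theorem on semistable bundles with vanishing Chern classes (\cite{Si}, 3.10) gives a flat connection on $\End T_X$, from which one constructs a flat connection on $\PP(T_X)$ (\cite{Bi}). Druel's theorem then shows that the Chern classes of $X$ vanish. Finally, Yau's solution of the Calabi conjecture \cite{Ya} gives a Ricci flat metric, and $c_2(X)=0$ forces this metric to be flat.

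The proof below needs neither Simpson's theorem nor Yau's, and no birational geometry. The two theorems are replaced by a single lemma of linear Hodge theory \eqref{Hodge}. Apart from classical Hodge theory and Bieberbach's theorem we quote only Nakayama's filtration \eqref{Nak}. This result on arbitrary vector bundles puts no restriction on $X$ or on the first Chern class. It is also the starting point of \cite{JR}, and the Hermite--Einstein metrics behind it underlie Simpson's theorem as well.

The plan is to compare $T_X$ with the graded bundle $G$ of the filtration. A $C^\infty$ splitting $\theta\colon T_X\to G$ is a $G$--valued $(1,0)$--form. We choose $\theta$ so that the extension forms are $\del$--closed \eqref{Split}. Taking the trace of a torsion tensor then shows that $G$ is Hermitian flat \eqref{Chern}. The main point is that \emph{$\theta$ and its harmonic part have the same determinant} \eqref{Coframe}. The harmonic part is therefore a closed holomorphic coframe with unitary monodromy, and such a coframe defines a flat K\"ahler metric.

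The first two steps are short forms of known results. The first is a variant of Simpson's theorem for extensions of unitary bundles; an elementary approach to that theorem through the $\del\db$--lemma is due to Deng \cite{De}. The second is a special case of Druel's theorem, and it was Druel who pointed out its use for \eqref{Main}. The closest work to the third step is that of Druel, Pereira, Pym and Touzet \cite{DPPT}. They split tangent bundles by Hodge theory with unitary coefficients, and prove that the tangent bundle of a regular foliation is Hermitian flat if it is numerically flat. We have not seen the determinant argument elsewhere.

\section{Preliminaries}

Throughout, $X$ is a connected projective manifold of dimension $n$ with a fixed K\"ahler metric. Forms are of class $C^\infty$.

\begin{para}{\bf Filtrations.}
Let $E$ be a holomorphic vector bundle of rank $r$ on $X$, and let $\pi\colon\PP(E)\to X$ be its bundle of one dimensional quotients. The \emph{normalized tautological class} of $E$ is
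\[
\lambda_E=c_1(\cO_{\PP(E)}(1))-\tfrac1r\,\pi^*c_1(E).
\]
It is \emph{nef} if it has nonnegative degree on every curve. The following is part of \cite{Na}, IV, Theorem~4.1. (Numerical equivalence of $\mathbb Q$--divisors is the same as equality in $H^2(X,\R)$.)
\end{para}

\begin{theorem}[Nakayama]\label{Nak}
If $\lambda_E$ is nef, there are holomorphic subbundles
\[
0=E_0\subsetneq E_1\subsetneq\dots\subsetneq E_t=E
\]
such that each $Q_i=E_i/E_{i-1}$ has a Hermitian metric whose curvature is $\alpha_i\Id_{Q_i}$ for a $(1,1)$--form $\alpha_i$, and $c_1(Q_i)/\rk Q_i=c_1(E)/r$ in $H^2(X,\R)$.
\end{theorem}

\begin{para}{\bf Harmonic forms.} (\cite{Dem}, VI and VII.1)
We write $\del+\db$ for the Chern connection of a Hermitian holomorphic bundle $V$, acting on $V$--valued forms. Then $\del^2=\db^2=0$, and $\del\db+\db\del$ is the curvature. If the curvature vanishes, $V$ is \emph{Hermitian flat}. In that case $\del$ and $\db$ have the same Laplacian by the K\"ahler identities. So harmonic forms are killed by both operators and are orthogonal to both images. For either operator, a closed form is the sum of a harmonic form and an exact one.
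\end{para}

\begin{lemma}\label{Hodge}
Let $\varphi$ be a form with values in a Hermitian flat bundle, and assume $\del\db\varphi=0$.
\begin{enumerate}
\item If $\varphi$ has type $(p,0)$, then $\del\varphi=0$, and $\varphi=h+\del u$ with $h$ harmonic.
\item If $\varphi$ has type $(0,p)$, then $\db\varphi=0$, and $\varphi=h+\db u$ with $h$ harmonic.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case $\del\varphi$ is killed by $\db$ by assumption, and by $\db^*$ because of its type. So it is harmonic and $\del$--exact, hence zero. The decomposition of $\varphi$ follows. For the second case exchange $\del$ and $\db$.
\end{proof}

\begin{para}\label{Bieb}{\bf Flat metrics.} (\cite{Wo}, Chapter~3)
Suppose $X$ carries a flat K\"ahler metric. Then its universal cover is Euclidean $\C^n$, on which $\pi_1(X)$ acts by holomorphic isometries. By Bieberbach's theorem, the translations in $\pi_1(X)$ form a lattice $\Lambda$, normal and of finite index. Thus the torus $\C^n/\Lambda$ is a finite \'etale Galois cover of $X$. Being finite over $X$, it is projective.
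\end{para}

\section{Condition $(*)$ and the choice of a splitting}

In this section and the next two we assume
\begin{quote}
\emph{Condition $(*)$.} We have $n\ge2$, and $X$ has property (1) of \eqref{Main}.
\end{quote}
Let $\gamma\colon C\to\PP(T_X)$ be a holomorphic map from a compact Riemann surface, and put $\nu=\pi\circ\gamma$. The line bundle $\gamma^*\cO(1)$ is a quotient of the semistable bundle $\nu^*T_X$, so its degree is at least $\frac1n\deg\nu^*T_X$. Hence $\lambda_{T_X}$ is nef. We fix $E_i$ and $Q_i$ as in \eqref{Nak} for $E=T_X$, and put
\[
G=Q_1\oplus\dots\oplus Q_t .
\]

Let $\alpha$ be the harmonic $(1,1)$--form such that $\frac{\sqrt{-1}}{2\pi}\alpha$ represents $c_1(X)/n$. Each $\frac{\sqrt{-1}}{2\pi}\alpha_i$ is a closed real form in the same class. By the $\del\db$--lemma, $\alpha_i-\alpha=\del\db f_i$ for a real function $f_i$. Multiply the metric of $Q_i$ by $e^{f_i}$. Then the orthogonal sum $G$ has curvature $\alpha\Id_G$. In particular the bundles
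\[
N_k=\bigoplus_i\Hom(Q_{i+k},Q_i)\subset\End G,\qquad k\ge1,
\]
are Hermitian flat. We have $N_kN_l\subset N_{k+l}$, and $N_k=0$ for $k\ge t$.

A \emph{splitting} is a $C^\infty$ isomorphism $\theta\colon T_X\to G$ of complex vector bundles which maps each $E_i$ onto $Q_1\oplus\dots\oplus Q_i$ and induces the identity on each $Q_i$. One obtains a splitting by taking orthogonal complements for any Hermitian metric. The operator $\db_{T_X}$ preserves the $E_i$ and induces the holomorphic structures of the $Q_i$. Therefore
\begin{equation}\label{beta}
\theta\circ\db_{T_X}\circ\theta^{-1}=\db+\beta,\qquad \beta=\beta_1+\dots+\beta_{t-1},
\end{equation}
where $\beta_k$ is an $N_k$--valued $(0,1)$--form. This operator has square zero, that is,
\begin{equation}\label{MC}
\db\beta+\beta\wedge\beta=0 .
\end{equation}

\begin{proposition}\label{Split}
There is a splitting for which $\del\beta=0$.
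\end{proposition}

\begin{proof}
Let $k\ge1$, and suppose $\theta$ is a splitting with $\del\beta_j=0$ for all $j<k$. By \eqref{MC},
\[
\db\beta_k=-\sum_{0<j<k}\beta_j\wedge\beta_{k-j},
\]
so $\del\db\beta_k=0$. By \eqref{Hodge}, $\beta_k=h+\db u$ with $h$ harmonic and $u$ a section of $N_k$. Put $g=\Id+u$. Then $g\theta$ is again a splitting, and its form \eqref{beta} is
\[
g\beta g^{-1}-(\db g)g^{-1}\equiv\beta-\db u \quad\text{modulo }\ \bigoplus_{l>k}N_l .
\]
So $\beta_1,\dots,\beta_{k-1}$ are unchanged, and $\beta_k$ is replaced by the $\del$--closed form $h$. Do this for $k=1,\dots,t-1$.
\end{proof}

From now on $\theta$ is a splitting with $\del\beta=0$.

\section{The first Chern class}

This is the only step in which $n\ge2$ matters (compare \cite{Dr}, Theorem~1.4).

\begin{proposition}\label{Chern}
We have $\alpha=0$. In other words, $G$ is Hermitian flat.
\end{proposition}

\begin{proof}
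The connection $D=\theta^{-1}\circ(\del+\db+\beta)\circ\theta$ on $T_X$ has $(0,1)$--part $\db_{T_X}$. By \eqref{MC} and \eqref{Split} its curvature is
\[
\theta^{-1}\bigl(\alpha\Id_G+\del\beta+\db\beta+\beta\wedge\beta\bigr)\theta=\alpha\Id_{T_X}.
\]
In local holomorphic coordinates write
\[
D\frac{\del}{\del z_j}=\sum_{i,k}\Gamma^k_{ij}\,dz_i\otimes\frac{\del}{\del z_k},
\qquad
\alpha=\sum_i a_i\wedge dz_i ,
\]
with $(0,1)$--forms $a_i$. The $(1,1)$--part of the curvature matrix has entries $\sum_i\db\Gamma^k_{ij}\wedge dz_i$. Hence $\db\Gamma^k_{ij}=\delta^k_j\,a_i$. The trace of the torsion tensor $D_vw-D_wv-[v,w]$ with respect to $w$ is a $(1,0)$--form $\tau$ on all of $X$. Locally
\[
\tau=\sum_{i,k}\bigl(\Gamma^k_{ik}-\Gamma^k_{ki}\bigr)\,dz_i,
\qquad\text{so}\qquad
\db\tau=\sum_i(na_i-a_i)\wedge dz_i=(n-1)\alpha .
\]
Since $n\ge2$, the harmonic form $\alpha$ is $\db$--exact. Thus it is zero.
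\end{proof}

\section{The harmonic coframe}

We now read homomorphisms $T_X\to G$ as $G$--valued $(1,0)$--forms. By \eqref{Chern}, Lemma~\ref{Hodge} applies to the $Q_i$ and to $\det G$.

\begin{proposition}\label{Coframe}
There is an isomorphism $\eta\colon T_X\to G$ with $\del\eta=\db\eta=0$.
\end{proposition}

\begin{proof}
Let $\theta_i$ be the $Q_i$--component of $\theta$. The identity of $T_X$ is a holomorphic $T_X$--valued $1$--form, so \eqref{beta} gives $\db\theta+\beta\wedge\theta=0$. In components,
\[
\db\theta_i=-\sum_{k=1}^{t-i}\beta_k\wedge\theta_{i+k}.
\]
If $\del\theta_j=0$ for all $j>i$, then $\del\db\theta_i=0$ because $\del\beta=0$, and \eqref{Hodge} gives $\del\theta_i=0$. By descending induction $\del\theta=0$. Hence
\[
\theta=\eta+\del u,
\]
where $\eta$ is harmonic and $u$ is a section of $G$. It remains to see that $\det\eta$ has no zeros.

Multiply forms with values in $\bigwedge^\bullet G$ by $(\varphi\otimes a)(\psi\otimes b)=(\varphi\wedge\psi)\otimes(a\wedge b)$. For this product $\theta$ and $\eta$ commute, and $\theta^n=n!\det\theta$, $\eta^n=n!\det\eta$ as $(n,0)$--forms with values in $\det G$. As $\theta$ and $\eta$ are $\del$--closed,
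\[
\theta^n-\eta^n=\del u\cdot\sum_{j=0}^{n-1}\theta^j\eta^{n-1-j}=\del\varphi,
\qquad\text{where}\quad
\varphi=u\cdot\sum_{j=0}^{n-1}\theta^j\eta^{n-1-j}.
\]
Now $\det\eta$ is holomorphic because $\eta$ is. And $\det\theta$ is holomorphic because $\theta$ is a splitting: it is the canonical isomorphism $\det T_X\simeq\bigotimes_i\det Q_i$ of the filtration. So $\del\db\varphi=-\db\del\varphi=0$, and \eqref{Hodge} gives $\del\varphi=0$. Therefore $\det\eta=\det\theta$, which vanishes nowhere.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of \eqref{Main}]
Assume (1), and take $\eta$ from \eqref{Coframe}. By \eqref{Chern}, $G$ has local parallel unitary frames. In such a frame the components of $\eta$ are closed holomorphic $1$--forms, independent at every point. So they are the differentials of local holomorphic coordinates $w_1,\dots,w_n$. The metric of $G$, pulled back to $T_X$ by $\eta$, is $\sum_j|dw_j|^2$ in these coordinates. It is thus a flat K\"ahler metric on $X$, and (2) follows from \eqref{Bieb}.

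Conversely, let $A\to X$ be any finite \'etale cover by an abelian variety, and let $\nu\colon C\to X$ be given. A connected component $C'$ of $C\times_XA$ is a finite cover of $C$ on which $\nu^*T_X$ becomes trivial. Hence $\deg\nu^*T_X=0$. A trivial bundle on $C'$ has no subbundle of positive degree, so $\nu^*T_X$ has none either. This is (1).
\end{proof}

\begin{remark}
Projectivity served only to obtain the filtration and to make the torus algebraic. The same proof shows that a compact K\"ahler manifold of dimension at least two is a finite \'etale quotient of a complex torus if its tangent bundle has a filtration as in \eqref{Nak}.
\end{remark}

\end{document}
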